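\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}[1]{\langle #1\rangle}

\begin{document}

\title[The universal minimal space for the Fra\"{\i}ss\'e fence]
{The universal minimal space for the group of homeomorphisms of the Fra\"{\i}ss\'e fence}
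\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Fra\"{\i}ss\'e fence of Basso and Camerlo, a compact metrizable
space whose components are points and arcs. We prove that the universal minimal
space of $\Homeo(F)$ is the product $\Phi(F)\times W(F)$. Here $\Phi(F)$ is the
space of maximal chains of closed subsets of $F$, and $W(F)$ is the space of
maximal chains of closed hereditary families of subcontinua of $F$, in which the
chains given by Whitney maps are dense. The same space is universal for the
subgroup of order preserving homeomorphisms. In particular, all minimal actions
of these groups are metrizable and proximal. Although $F$ is homeomorphic to
each of its non-empty clopen subsets, the minimal system $\Phi(F)$ is not
universal, in contrast with the zero-dimensional case.
\end{abstract}

\maketitle

\section{Introduction}

There are few compact spaces $X$ for which the universal minimal space of
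$\Homeo(X)$ has been identified. Pestov \cite{P98} proved that
$\Homeo_+[0,1]$ is extremely amenable, and that the circle is the universal
minimal space of $\Homeo_+(S^1)$. Uspenskij \cite{U00} brought the space
$\Phi(X)$ of maximal chains of closed sets into the subject. It turned out to be
the answer for the Cantor set (Glasner and Weiss \cite{GW03}) and for all
zero-dimensional h-homogeneous compact spaces (Glasner and Gutman \cite{GG12}).
These groups are automorphism groups of discrete structures, the setting of the
theory of Kechris, Pestov and Todorcevic \cite{KPT05}.

In positive dimension many of the known results are negative. The universal
minimal space is not metrizable for closed manifolds of dimension at least three
and for the Hilbert cube \cite{GTZ21}, for a large class of Peano continua
\cite{BCV}, and for pseudo-solenoids \cite{I26,BoK26}. The positive result
closest to ours is due to Barto\v{s}ov\'a and Kwiatkowska \cite{BK19}. They
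showed that for the Lelek fan the answer is a space of maximal chains of
downward closed subsets of the fan, using a generalization of Gowers' Ramsey
theorem \cite{BK17}.

All the branches of the Lelek fan start at one point. If both ends of the arcs
are left free, one arrives at the Fra\"{\i}ss\'e fence, which was constructed
and characterized by Basso and Camerlo \cite{BC21}. As far as we know, the
universal minimal space of its homeomorphism group has not been determined, and
it was not known whether it is metrizable. We compute it here. Chains of subsets
of the fence account for only one of its two factors. The other factor records
an order in which the subarcs of the fence appear.

\subsection{The Fra\"{\i}ss\'e fence}\label{sub:fence}

Let $K$ be the Cantor set, with a fixed metric $d$. For $F\subset K\times[0,1]$
and $x\in K$ let $F_x=\{t:(x,t)\in F\}$ be the \textbf{fibre} over $x$, and for
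$U\subset K$ let $F|U=F\cap(U\times[0,1])$. We call $x$ the \textbf{base point}
and $t$ the \textbf{height} of $(x,t)$. Throughout the paper $F$ is a closed
subset of $K\times[0,1]$ with the following properties.
\begin{enumerate}
\item[(F1)] Every fibre is a non-empty closed interval, possibly a point.
\item[(F2)] If $a\le b$, $[a,b]\subset F_x$ and $\eps>0$, then there is $y\in K$
with $d(x,y)<\eps$ and $F_y=[a',b']$, where $a'<b'$, $|a-a'|<\eps$ and
$|b-b'|<\eps$.
\end{enumerate}
There are in fact infinitely many $y$ as in (F2), since (F2) can be applied
again to slightly shorter subintervals of $F_y$. The components of $F$ are the
sets $\{x\}\times F_x$, so (F2) says that every subcontinuum of $F$ is a limit of
non-degenerate components.

By \cite{BC21} the \textbf{Fra\"{\i}ss\'e fence} is, up to homeomorphism, the
unique space of this form. Nothing about it beyond (F1) and (F2) will be used.
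We write $G=\Homeo(F)$, with the topology of uniform convergence, and $G^+$ for
the closed subgroup of homeomorphisms that are increasing on every component.
An element of $G$ may be increasing on some components and decreasing on others.

\subsection{Universal minimal spaces}

Let $\Gamma$ be a topological group. By a \textbf{$\Gamma$-space} we mean a
non-empty compact Hausdorff space with a continuous action of $\Gamma$. It is
\textbf{minimal} if all orbits are dense, and \textbf{proximal} if the orbit
closure of every pair of points meets the diagonal. A minimal $\Gamma$-space is
\textbf{universal} if it admits a continuous equivariant map into every
$\Gamma$-space. By a theorem of Ellis (see \cite{E69,U00}) such a space
$M(\Gamma)$ exists, it is unique up to isomorphism, and each of its
endomorphisms is bijective. The group is \textbf{extremely amenable} if
$M(\Gamma)$ is a point.

\subsection{Two spaces of chains}

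For a compact metric space $Z$ let $\Exp(Z)$ be the space of non-empty closed
subsets of $Z$ with the Hausdorff metric. A \textbf{chain} is a family of sets
linearly ordered by inclusion. Maximal chains in $\Exp(Z)$ are closed, and they
form a closed subset $\Phi(Z)$ of $\Exp(\Exp(Z))$, see \cite{U00}.

Let $C(F)\subset\Exp(F)$ be the space of subcontinua of $F$, and let
$\Sc\subset C(F)$ be the set of singletons. A family $\Hc\subset C(F)$ will be
called \textbf{hereditary} if it is closed, includes $\Sc$, and contains every
subcontinuum of each of its members. We denote by $W(F)$ the set of chains of
hereditary families that are maximal among such chains. It is a closed
$G$-invariant subset of $\Exp(\Exp(C(F)))$, by Lemma \ref{lem:W} below.

For example, let $\mu:C(F)\to[0,\infty)$ be a \textbf{Whitney map}, that is, a
continuous function which vanishes on $\Sc$ and is strictly increasing with
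respect to inclusion. Then the families $\{\mu\le t\}$, $t\ge0$, form an element
of $W(F)$.

\subsection{The main result}

\begin{thm*}
Let $F$ be the Fra\"{\i}ss\'e fence, and let $\Gamma$ be either $\Homeo(F)$ or
its subgroup $G^+$. Then
\[
M(\Gamma)=\Phi(F)\times W(F),
\]
with the diagonal action. This $\Gamma$-space is metrizable and proximal.
\end{thm*}

Two published Ramsey type results enter the proof: the dual Ramsey theorem of
Graham and Rothschild, and Pestov's theorem on $\Homeo_+[0,1]$. Both are stated
in Subsection \ref{sub:ramsey}.

\section{Preliminaries}

\subsection{Oriented arcs}

From now on $\Gamma$ stands for either $G$ or $G^+$. Products carry the maximum
metric. The letter $d$ denotes all the resulting metrics, the corresponding
Hausdorff metrics, and the supremum distance between maps. On $\Gamma$ the
metric $d$ is right invariant. The \emph{$\eps$-neighbourhood} of a set consists
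of the points at distance at most $\eps$ from it. As $F$ is closed, for every
$x\in K$ and $\eps>0$ there is a clopen neighbourhood of $x$ over which all
fibres lie in the $\eps$-neighbourhood of $F_x$.

An \textbf{oriented arc} is a pair $(p,q)$ of points in one component of $F$,
where $p=q$ is allowed. If $\Gamma=G$, let $\A\subset F\times F$ be the set of
all oriented arcs. If $\Gamma=G^+$, let $\A$ consist of those for which $p$ is
not higher than $q$. In both cases $\A$ is a $\Gamma$-space. Let
$\pi:\A\to C(F)$ send $(p,q)$ to the smallest continuum containing $p$ and $q$.
For $\Gamma=G^+$ this is an isometry, by which we identify $\A$ with $C(F)$.

For $a=((x,s_0),(x,s_1))\in\A$ define $\gamma_a:[0,1]\to F$ by
$\gamma_a(t)=(x,(1-t)s_0+ts_1)$. Then
\begin{equation}\label{eq:gamma}
d(\gamma_a(t),\gamma_a(t'))\le|t-t'|,\qquad d(\gamma_a,\gamma_{a'})\le d(a,a').
\end{equation}

\subsection{Words and chains}

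Let $Z$ be a compact metric space. A \textbf{word} in $Z$ is a finite non-empty
sequence $v=(v_1,\dots,v_m)$ of points of $Z$, its \textbf{letters}. It is
\textbf{$\eps$-dense} if every point of $Z$ is within $\eps$ of a letter. The
\textbf{reduced word} $\red(v)$ lists the distinct letters of $v$ in the order
of their first occurrence. We attach to $v$ the finite chain
\[
\ch{v}=\bigl\{\{v_1,\dots,v_j\}:1\le j\le m\bigr\}.
\]
If $c\in\Phi(Z)$ and $d(\ch{v},c)\le\eps$, then $v$ is $\eps$-dense, because
$Z\in c$.

\begin{lem}\label{lem:approx}
For every $c\in\Phi(Z)$ and $\eta>0$ there is a word $v$ with
$d(\ch{v},c)\le2\eta$.
\end{lem}

\begin{proof}
By maximality the least member of $c$ is a singleton, and an immediate successor
in $c$ differs from its predecessor by one point. We select members of $c$ in
rounds, starting with the least one. If $X$ was selected last, select the
largest member $X'$ with $d(X,X')\le\eta$, and stop if $X'=Z$. Otherwise, if $X'$
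has an immediate successor, select it. If it has none, then $X'$ is the
intersection of the larger members, and we select a larger member within $\eta$
of $X'$. A round in which we do not stop ends at distance more than $\eta$ from
$X$. An increasing sequence in $\Exp(Z)$ converges, so the process terminates.

We obtain members $X_0\subset\dots\subset X_n=Z$, where $X_0$ is a singleton and
consecutive terms either are within $\eta$ of each other or differ by one point.
Begin $v$ with the point of $X_0$. For $j=0,\dots,n-1$ append a finite
$\eta$-dense subset of $X_{j+1}$ in the first case, and the additional point in
the second. Every member of $\ch{v}$ is within $\eta$ of some $X_j$, and
conversely. Finally, every member of $c$ is within $\eta$ of some $X_j$.
\end{proof}

The next lemma says that words with nearby chains can be made close letter by
letter, without changing their reduced words.

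\begin{lem}\label{lem:slide}
Let $v,v'$ be words of length $m$, and let $\delta=d(\ch{v},\ch{v'})$. There are
words $u,u'$ of length $2m$ such that $\red(u)=\red(v)$, $\red(u')=\red(v')$,
and $d(u_l,u'_l)\le\delta$ for all $l$.
\end{lem}

\begin{proof}
Put $P_i=\{v_1,\dots,v_i\}$ and $P'_j=\{v'_1,\dots,v'_j\}$. We write $u$ and
$u'$ one pair of letters at a time. We keep indices $i,j$, initially $0$, such
that the parts already written have the same reduced words as $(v_1,\dots,v_i)$
and $(v'_1,\dots,v'_j)$.

Suppose $i,j<m$, and choose $l$ with $d(P_{i+1},P'_l)\le\delta$. If $l\le j+1$,
then $v_{i+1}$ is within $\delta$ of some $z'\in P'_{j+1}$. Append the pair
$(v_{i+1},z')$ and increase $i$ by one; increase $j$ as well if $z'\notin P'_j$.
If $l>j+1$, then $v'_{j+1}$ is within $\delta$ of some $z\in P_{i+1}$, and we
proceed symmetrically. If $i<m=j$, then $v_{i+1}$ is within $\delta$ of a point
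of $P'_m$, so we can append a pair and increase $i$. The case $j<m=i$ is
symmetric.

After at most $2m$ steps we have $i=j=m$. Repeat the last pair until the length
is $2m$.
\end{proof}

\subsection{Chains of hereditary families}

\begin{lem}\label{lem:W}
A chain of hereditary families belongs to $W(F)$ if and only if it is closed,
connected, and contains $\Sc$ and $C(F)$. Every such chain has a continuous
increasing parametrization $(\Hc_t)_{t\in[0,1]}$. The space $W(F)$ is compact.
\end{lem}

\begin{proof}
If $J_n\to J$ in $C(F)$, then every subcontinuum of $J$ is a limit of
subcontinua of the $J_n$. Hence the hereditary families form a closed subset of
$\Exp(C(F))$. The closure of a chain is a chain. Thus every $\w\in W(F)$ is
closed, and it clearly contains $\Sc$ and $C(F)$.

Let $\Hc\subsetneq\Hc'$ be hereditary, and let $J\in\Hc'\setminus\Hc$. Then $J$
is an arc, and a slightly shorter subarc $J'$ is still outside $\Hc$. Adding the
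subcontinua of $J'$ to $\Hc$ gives a hereditary family strictly between $\Hc$
and $\Hc'$. Therefore no member of $\w$ has an immediate successor. For a dense
sequence $(J_n)$ in $C(F)$, the function $\Hc\mapsto-\sum_n2^{-n}d(J_n,\Hc)$ is
continuous and strictly increasing. It maps $\w$ homeomorphically onto a compact
subset of $\R$ without gaps, that is, onto an interval. This gives connectedness
and the parametrization.

For the converse we use the following observation.
\begin{enumerate}
\item[$(*)$] Let a closed set $X$ be comparable with every member of a connected
chain of closed sets, and let it lie between two members. Then $X$ belongs to
the chain.
\end{enumerate}
Indeed, the members contained in $X$ and the members containing $X$ form two
non-empty closed sets which cover the chain, so these two sets meet. By $(*)$ a
chain with the properties in the statement is maximal. These properties pass to
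limits in $\Exp(\Exp(C(F)))$, so $W(F)$ is compact.
\end{proof}

Put $\Omega=\Phi(F)\times W(F)$.

\begin{lem}\label{lem:embed}
The $\Gamma$-space $\Omega$ is isomorphic to a closed invariant subset of
$\Phi(\A)$.
\end{lem}

\begin{proof}
For $X\subset F$ let $\Delta(X)=\{(p,p):p\in X\}$, and define
\[
\iota(c,\w)=\{\Delta(X):X\in c\}\cup\{\pi^{-1}(\Hc):\Hc\in\w\}.
\]
This is a chain, since $\Delta(F)=\pi^{-1}(\Sc)$. The maps $\Delta$ and
$\Hc\mapsto\pi^{-1}(\Hc)$ are injective and do not increase Hausdorff distances.
So $\iota$ is continuous and injective, and it is equivariant. Suppose a
non-empty closed subset of $\A$ is comparable with all members of $\iota(c,\w)$.
If it is contained in $\Delta(F)$, it is a member by the maximality of $c$. If
it contains $\Delta(F)$, it is a member by $(*)$. Thus $\iota(c,\w)\in\Phi(\A)$.
\end{proof}

\section{Basic properties of the Fra\"{\i}ss\'e fence}

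\subsection{Matched pieces}

We need a quantitative form of the homogeneity of $F$. It is of the same nature
as the approximate projective homogeneity established in \cite{BC21}. We give a
direct proof, which also covers maps that reverse the order.

\begin{lem}\label{lem:partition}
Let $U\subset K$ be non-empty and clopen, and let $\eta>0$. There are a finite
partition of $U$ into clopen sets $U_i$ of diameter less than $\eta$, and points
$x_i\in U_i$, such that $F_{x_i}$ is non-degenerate and all fibres over $U_i$
lie in its $\eta$-neighbourhood.
\end{lem}

\begin{proof}
Every $z\in U$ has a clopen neighbourhood in $U$, of diameter less than $\eta$,
over which all fibres lie in the $\eta/2$-neighbourhood of $F_z$. Take a finite
subcover with distinct centres $z_i$, and shrink it to a clopen partition with
$z_i\in U_i$. By (F2) choose $x_i\in U_i$ with $F_{x_i}$ non-degenerate and
within $\eta/2$ of $F_{z_i}$.
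\end{proof}

\begin{defn}
Let $U,V\subset K$ be non-empty and clopen. Let $h$ be a homeomorphism of $\R$
such that $h$ and $h^{-1}$ are uniformly continuous, and let $\delta>0$. The
triple $(U,V,h)$ is \textbf{$\delta$-matched} if there is a non-degenerate
closed interval $I$ such that:
\begin{enumerate}
\item $I\subset h(F_x)$ for some $x\in U$, and $I\subset F_y$ for some $y\in V$;
\item all the intervals $h(F_x)$, $x\in U$, and $F_y$, $y\in V$, lie in the
$\delta$-neighbourhood of $I$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:match}
If $(U,V,h)$ is $\delta$-matched, then there is a homeomorphism $g:F|U\to F|V$
such that the height of $g(x,t)$ is always within $2\delta$ of $h(t)$. If $h$ is
increasing, then $g$ is increasing on every component.
\end{prop}

\begin{proof}
Let $I=[\alpha,\beta]$ be as in the definition. Let $s$ be the homeomorphism of
$\R$ which maps $[\alpha-\delta,\beta+\delta]$ increasingly and affinely onto
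$I$, is the identity outside $[\alpha-2\delta,\beta+2\delta]$, and is affine on
the two remaining intervals. Both $s$ and $s^{-1}$ move points by at most
$\delta$.

\emph{Claim.} For every $\eta>0$ there are finitely many $\eta$-matched triples
whose first entries partition $U$, whose second entries partition $V$, and whose
third entries belong to $\{sh,s^{-1}h\}$, with all the clopen sets of diameter
less than $\eta$.

By Lemma \ref{lem:partition} partition $U$ into sets $U_i\ni x_i$ and $V$ into
sets $V_j\ni y_j$, all of diameter less than $\eta$, as follows. The fibres
$F_{x_i}$ and $F_{y_j}$ are non-degenerate. For $x\in U_i$ the interval
$sh(F_x)$ lies in the $\eta/2$-neighbourhood of $sh(F_{x_i})$, and for
$y\in V_j$ the interval $F_y$ lies in the $\eta/2$-neighbourhood of $F_{y_j}$.

The interval $sh(F_{x_i})$ is contained in $I$, hence in a fibre over $V$. By
(F2) there is $y'_i\in V$ with $F_{y'_i}$ so close to $sh(F_{x_i})$ that the
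intersection of these two intervals is non-degenerate and both lie in its
$\eta/2$-neighbourhood. Likewise $h^{-1}s(F_{y_j})\subset h^{-1}(I)$ is
contained in a fibre over $U$. So there is $x'_j\in U$ such that
$s^{-1}h(F_{x'_j})$ and $F_{y_j}$ are related in the same way. We can take the
points $x_i,x'_j$ all distinct, and likewise the points $y_j,y'_i$.

Choose pairwise disjoint clopen neighbourhoods $U'_j\subset U$ of the $x'_j$
which contain no $x_i$, and pairwise disjoint clopen neighbourhoods
$V'_i\subset V$ of the $y'_i$ which contain no $y_j$. If these neighbourhoods
are small enough, the triples
\[
\Bigl(U_i\setminus\bigcup_jU'_j,\ V'_i,\ sh\Bigr),\qquad
\Bigl(U'_j,\ V_j\setminus\bigcup_iV'_i,\ s^{-1}h\Bigr)
\]
are as required. This proves the claim.

Start with $(U,V,h)$ and $\delta_0=\delta$. Given the $\delta_n$-matched triples
of stage $n$, apply the claim to each of them with $\eta=\delta_{n+1}$. The
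third entries at stage $n+1$ belong to a finite set which is known \emph{before}
$\delta_{n+1}$ is chosen. We may therefore take $\delta_{n+1}\le2^{-n-1}\delta$
so small that, for each $h'$ in this set,
\[
|t-t'|\le\delta_{n+1}\ \Longrightarrow\ |h'^{-1}(t)-h'^{-1}(t')|\le2^{-n}.
\]
The corresponding nested partitions of $U$ and $V$ have meshes tending to $0$,
so they determine a homeomorphism $k:U\to V$. Let $h_{n,x}$ be the third entry
of the triple of stage $n$ whose first entry contains $x$. It is locally
constant in $x$, and
\[
d(h_{n+1,x},h_{n,x})\le\delta_n,\qquad d(h_{n+2,x}^{-1},h_{n+1,x}^{-1})\le2^{-n}.
\]
Hence $h_{n,x}$ and $h_{n,x}^{-1}$ converge uniformly on $U\times\R$ to mutually
inverse maps $h_x$ and $h_x^{-1}$, and $d(h_x,h)\le\sum_n\delta_n\le2\delta$. If
$h$ is increasing, so is every $h_x$. The formula $g(x,t)=(k(x),h_x(t))$ defines
a homeomorphism $U\times\R\to V\times\R$.

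For $n\ge1$, the definition of a matched triple shows that the image of $F|U$
under $(x,t)\mapsto(k(x),h_{n,x}(t))$ is within Hausdorff distance $\delta_n$ of
$F|V$. Passing to the limit gives $g(F|U)=F|V$.
\end{proof}

For any non-empty clopen $U,V\subset K$ there is an increasing affine map $h$
taking a non-degenerate fibre over $U$ onto a fibre over $V$. The triple
$(U,V,h)$ is then $\delta$-matched for large $\delta$. So we recover the fact,
known from \cite{BC21}, that all non-empty clopen subsets of $F$ are
homeomorphic, and the homeomorphisms may be taken order preserving.

\subsection{Maps defined by words}

A \textbf{frame} of size $N$ is a partition of $K$ into non-empty clopen sets
$U_1,\dots,U_N$, together with non-degenerate closed intervals $I_1,\dots,I_N$
such that $I_i$ is contained in some fibre over $U_i$. Frames of every size
exist by (F2). Let $\lambda_i:\R\to[0,1]$ be the non-decreasing map which takes
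$I_i$ affinely onto $[0,1]$.

Write $L=\Homeo_+[0,1]$. Given a frame, a word $w\in\A^N$ and $\sigma\in L^N$,
define a continuous map $\varphi_{w,\sigma}:F\to F$ by
\[
\varphi_{w,\sigma}(x,t)=\gamma_{w_i}\bigl(\sigma_i(\lambda_i(t))\bigr),\qquad x\in U_i .
\]
It collapses $F|U_i$ onto the continuum $\pi(w_i)$. By \eqref{eq:gamma},
\begin{equation}\label{eq:phi}
d(\varphi_{w,\sigma},\varphi_{w',\sigma'})\le d(w,w')+d(\sigma,\sigma').
\end{equation}

\begin{prop}\label{prop:realize}
If $w$ is $\eps$-dense in $\A$, then for every $\sigma\in L^N$ there is
$g\in\Gamma$ with $d(g,\varphi_{w,\sigma})\le8\eps$.
\end{prop}

\begin{proof}
Write $w_i=((x_i,a_i),(x_i,b_i))$. Call a clopen set $V\subset K$
\emph{$i$-small} if $F|V$ lies in the $2\eps$-neighbourhood of $\pi(w_i)$. Every
component of $F$, oriented upwards, is within $\eps$ of some $w_i$. So every
point of $K$ has a neighbourhood which is $i$-small for some $i$, and $K$ has a
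partition into possibly empty $i$-small sets $V_i$, $i\le N$.

By (F2) choose distinct points $y_1,\dots,y_N$ such that the component over
$y_i$ is non-degenerate and within $\eps$ of $\pi(w_i)$. Take pairwise disjoint
$i$-small neighbourhoods of the $y_i$, and transfer the $i$-th of them to $V_i$.
Now $y_i\in V_i$, and $V_i$ is still $i$-small.

Name the endpoints of $F_{y_i}$ as $a'_i,b'_i$, so that $a'_i<b'_i$ exactly when
$a_i\le b_i$. Then $|a_i-a'_i|\le\eps$ and $|b_i-b'_i|\le\eps$. For $t\in I_i$
put
\[
h_i(t)=a'_i+(b'_i-a'_i)\,\sigma_i(\lambda_i(t)),
\]
and extend $h_i$ to a homeomorphism of $\R$ with slope $\pm\eps$ outside $I_i$.
For $(x,t)\in F|U_i$, the number $h_i(t)$ is within $2\eps$ of the height of
$\varphi_{w,\sigma}(x,t)$. The triple $(U_i,V_i,h_i)$ is $3\eps$-matched, with
$I=F_{y_i}$.

Proposition \ref{prop:match} gives homeomorphisms $F|U_i\to F|V_i$, whose union
is an element $g\in G$. The base points of $g(p)$ and $\varphi_{w,\sigma}(p)$
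differ by at most $2\eps$, and their heights by at most $6\eps+2\eps$. If
$\Gamma=G^+$, then all the $h_i$ are increasing, so $g\in G^+$.
\end{proof}

\subsection{Minimality and proximality of $\Omega$}

\begin{thm}\label{thm:minimal}
The action of $G^+$ on $\Omega$ is minimal and proximal. Hence so is the action
of $G$.
\end{thm}

\begin{proof}
Take $\Gamma=G^+$, so that $\A=C(F)$. Fix $(c^1,\w^1)$, $(c^2,\w^2)$ and
$(c,\w)$ in $\Omega$, and $\eps>0$. It suffices to find $g\in G^+$ such that
$g(c^i,\w^i)$ is within $11\eps$ of $(c,\w)$ for $i=1,2$.

By Lemma \ref{lem:approx} choose a word $(p_1,\dots,p_l)$ in $F$ whose chain is
within $\eps$ of $c$. By Lemma \ref{lem:W} choose members
$\Sc=\Kc_0\subset\dots\subset\Kc_n=C(F)$ of $\w$ with
$d(\Kc_{r-1},\Kc_r)\le\eps$. Let $v_1,\dots,v_m$ be obtained by listing finite
$\eps$-dense subsets of $\Kc_1,\dots,\Kc_n$ one after another. The word
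\[
w=(\{p_1\},\dots,\{p_l\},v_1,v_1,v_2,v_2,\dots,v_m,v_m)
\]
is $\eps$-dense in $C(F)$. We shall construct a frame, with pieces
$U_1,\dots,U_l$, $O_1,\dots,O_{2m}$ in this order, for which
$\varphi=\varphi_{w,\id}$ satisfies
\begin{equation}\label{eq:goal}
d(\varphi(c^i),c)\le\eps,\qquad d(\varphi(\w^i),\w)\le3\eps\qquad(i=1,2).
\end{equation}
Here $\varphi$ acts on all hyperspaces by taking images. Proposition
\ref{prop:realize} then provides the required $g$.

\emph{The pieces $U_j$.} Let $R\subset K$ be non-empty and clopen, and let $X$
be the least member of $c^i$ which meets $F|R$. For $p\in X\cap(F|R)$, the closed
set $(X\setminus(F|R))\cup\{p\}$ is comparable with all members of $c^i$. It is
therefore a member, and so it equals $X$. Thus $X$ meets $F|R$ in a single point.

Choose $U_1,\dots,U_l$ successively. If $R$ is the complement of the pieces
chosen so far, the next piece is a proper clopen subset of $R$ containing the
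base points of the two points just described. Choose the intervals of the frame
for these pieces arbitrarily. A member of $c^i$ which meets
$F|(K\setminus\bigcup_{j'<j}U_{j'})$ then meets each of $F|U_1,\dots,F|U_j$, and
the least such member lies in their union. Since $\varphi(F|U_j)=\{p_j\}$, the
chain $\varphi(c^i)$ consists of all the sets $\{p_1,\dots,p_j\}$, together with
some sets containing $\{p_1,\dots,p_l\}$. The latter are within $\eps$ of $F$.
This gives the first inequality in \eqref{eq:goal}.

\emph{The pieces $O_j$.} Parametrize $\w^i$ as $(\Hc^i_t)_{t\in[0,1]}$. For a
non-empty clopen set $R\subset K$, consider the greatest length of a member of
$\Hc^i_t$ lying over $R$. It is a continuous non-decreasing function of $t$,
zero at $t=0$ and positive at $t=1$. Let $s^i(R)<1$ be its largest zero. We have
$s^i(R\cup R')=\min(s^i(R),s^i(R'))$. By compactness $R$ contains a point $x^i$
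such that $s^i(O)=s^i(R)$ for every clopen $O$ with $x^i\in O\subset R$.

Choose $O_1,\dots,O_{2m-1}$ successively, each as a proper clopen subset of the
remaining set $R$ containing such points $x^1,x^2$. Let $O_{2m}$ be what is
left. Then
\[
s^i(O_1)\le s^i(O_2)\le\dots\le s^i(O_{2m})\qquad(i=1,2).
\]

We now choose the intervals for these pieces, together with times
$t^i_0<\dots<t^i_m=1$, by downward induction. Suppose $t^i_j>s^i(O_{2j})$ has
been chosen for $i=1,2$. For each $i$ the family $\Hc^i_{t^i_j}$ contains a
non-degenerate arc over $O_{2j-2+i}$. Take its set of heights as the interval of
the frame for $O_{2j-2+i}$. This determines $\varphi$ over
$O_{2j-1}\cup O_{2j}$, and $\varphi$ maps each of the two arcs onto $v_j$. Next
choose $t^i_{j-1}$ in the open interval $(s^i(O_{2j-1}),t^i_j)$, so close to its
left end that every member of $\Hc^i_{t^i_{j-1}}$ over $O_{2j-1}\cup O_{2j}$ has
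a $\varphi$-image of length at most $\eps$. If $j>1$, then
$t^i_{j-1}>s^i(O_{2j-2})$, and the induction continues.

Let $t^i_{j-1}\le t\le t^i_j$, and suppose $v_j$ comes from the list chosen for
$\Kc_r$. The family $\varphi(\Hc^i_t)$ contains $\{p_1\},\dots,\{p_l\}$ and
$v_1,\dots,v_{j-1}$, hence an $\eps$-dense subset of $\Kc_{r-1}$. Each of its
members either has length at most $\eps$, or is a subcontinuum of one of
$v_1,\dots,v_j$ and so belongs to $\Kc_r$. Therefore
$d(\varphi(\Hc^i_t),\Kc_r)\le2\eps$. For $t\le t^i_0$ the same reasoning gives
$d(\varphi(\Hc^i_t),\Kc_0)\le\eps$. Every member of $\w$ is within $\eps$ of some
$\Kc_r$ with $r\ge1$, so the second inequality in \eqref{eq:goal} follows.
\end{proof}

\section{Identification of the universal minimal space}

\subsection{Overview}

By Lemma \ref{lem:embed} and Theorem \ref{thm:minimal}, $\Omega$ is a minimal
subspace of $\Phi(\A)$. It remains to prove the following.

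\begin{thm}\label{thm:universal}
For every $c\in\Phi(\A)$, the orbit closure $\overline{\Gamma c}$ admits a
continuous equivariant map into every $\Gamma$-space.
\end{thm}

Through Proposition \ref{prop:realize}, a colouring of $\Gamma$ gives a colouring
of pairs $(w,\sigma)$. Pestov's theorem removes the dependence on the
parametrizations $\sigma$. The dual Ramsey theorem then leaves only the
dependence on $\red(w)$. Finally, Lemma \ref{lem:slide} turns this into a
continuous dependence on the chain $\ch{w}$.

\subsection{Two Ramsey theorems}\label{sub:ramsey}

Write $[n]=\{1,\dots,n\}$. A surjection $e:[n]\to[k]$ is \textbf{rigid} if
$\min e^{-1}(1)<\dots<\min e^{-1}(k)$.

\begin{thm}[The dual Ramsey theorem \cite{GR71}]\label{thm:GR}
For positive integers $k\le m$ and $q$ there is $N$ with the following property.
For every colouring of the rigid surjections $[N]\to[k]$ with $q$ colours there
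is a rigid surjection $r:[N]\to[m]$ such that all the maps $e\circ r$, where
$e:[m]\to[k]$ is a rigid surjection, have the same colour.
\end{thm}

The device of colouring by tables, used in the next proof, comes from
\cite{GW03} and \cite{GG12}. Finite dense subsets of a compact set serve as
alphabets for the dual Ramsey theorem also in \cite{BLLM22}.

\begin{lem}\label{lem:words}
Let $A$ and $Q$ be finite sets, and let $m\ge1$. There is $N$ such that for
every $T:A^N\to Q$ there is a surjection $r:[N]\to[m]$ for which $T(v\circ r)$,
$v\in A^m$, depends only on $\red(v)$.
\end{lem}

\begin{proof}
Given $T$ and $k\le m$, colour a rigid surjection $e':[N]\to[k]$ by the table
$(T(u\circ e'))_{u\in A^k}$. The number of possible tables does not depend on
$N$. Compositions of rigid surjections are rigid. So $m$ successive applications
of Theorem \ref{thm:GR} show that, for a suitable $N$, a single rigid surjection
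$r:[N]\to[m]$ serves all $k\le m$. Every $v\in A^m$ equals $\red(v)\circ e$ for a
rigid surjection $e:[m]\to[k]$, where $k$ is the length of $\red(v)$. Thus
$T(v\circ r)$ is the entry at $\red(v)$ of the common table for $k$.
\end{proof}

\begin{thm}[Pestov \cite{P98}]\label{thm:pestov}
The group $L=\Homeo_+[0,1]$, with the topology of uniform convergence, is
extremely amenable.
\end{thm}

We use this through the following standard consequence.

\begin{lem}\label{lem:param}
Let $L^N$ be coloured with finitely many colours, let $E\subset L^N$ be finite,
and let $\eta>0$. There are $\tau\in L^N$ and a colour such that each
$\sigma\tau$, $\sigma\in E$, is within $\eta$ of an element of that colour.
\end{lem}

\begin{proof}
A finite product of extremely amenable groups is extremely amenable, so this
holds for $L^N$. Its metric is right invariant. Hence the $1$-Lipschitz functions
$L^N\to[0,1]$, with the topology of pointwise convergence, form an $L^N$-space
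under $(\tau f)(\sigma)=f(\sigma\tau)$. Let $f_1,\dots,f_q$ be the distance
functions to the non-empty colour classes. The orbit closure of
$(f_1,\dots,f_q)$ contains a fixed point, which is a tuple of constant functions.
One of the constants is $0$, because $\min_jf_j=0$ everywhere. So for some $j$
and $\tau$ we have $f_j(\sigma\tau)<\eta$ for all $\sigma\in E$.
\end{proof}

\subsection{Colourings of the group}

\begin{prop}\label{prop:colour}
Let $c\in\Phi(\A)$, let $S\subset\Gamma$ be finite and non-empty, let $\chi$ be a
colouring of $\Gamma$ with finitely many colours, and let $\eps>0$. There is
$k\in\Gamma$ with the following property. For all $g,h\in S$ there are
$g_1,g_2,h_1,h_2\in\Gamma$ such that
\begin{gather*}
d(gk,g_1)\le\eps,\qquad d(hk,h_1)\le\eps,\qquad d(g_2,h_2)\le d(gc,hc)+\eps,\\
\chi(g_1)=\chi(g_2),\qquad\chi(h_1)=\chi(h_2).
\end{gather*}
\end{prop}

\begin{proof}
Put $\eta=\eps/18$. Choose $\theta>0$ such that $d(p,p')\le8\theta$ implies
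$d(gp,gp')\le\eta$, for all $p,p'\in F$ and $g\in S$. By Lemma \ref{lem:approx}
choose a word $b$ in $\A$ with $d(\ch{b},c)\le\theta$. Then $b$ is
$\theta$-dense. For $g\in S$ the word $gb=(gb_1,gb_2,\dots)$ satisfies
\begin{equation}\label{eq:close}
d(\ch{gb},gc)\le\eta,
\end{equation}
and in particular it is $\eta$-dense. Let $m$ be twice the length of $b$. Extend
$b$ to a word $\bar b$ of length $m$ by repeating its last letter. Let
$A\subset\A$ be the finite set of letters of the words $gb$, $g\in S$.

For $g\in S$ and a letter $a$ of $b$ there is $\sigma_{g,a}\in L$ with
\begin{equation}\label{eq:reparam}
g\circ\gamma_a=\gamma_{ga}\circ\sigma_{g,a}.
\end{equation}
Indeed, if $a$ is non-degenerate, then $g\circ\gamma_a$ and $\gamma_{ga}$ are
injective parametrizations of the same arc with the same initial point. If $a$
is degenerate, take the identity. Let $E_0\subset L$ consist of all the
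$\sigma_{g,a}$ and the identity.

Let $Q$ be the set of colours of $\chi$ with an additional symbol $*$. Take $N$
from Lemma \ref{lem:words} for $A$, $Q$ and $m$, and fix a frame of size $N$. For
each word $w\in A^N$ which is $\eta$-dense in $\A$, and each $\sigma\in L^N$, use
Proposition \ref{prop:realize} to choose $f(w,\sigma)\in\Gamma$ with
\begin{equation}\label{eq:f}
d(f(w,\sigma),\varphi_{w,\sigma})\le8\eta .
\end{equation}
Define $T_\sigma:A^N\to Q$ by $T_\sigma(w)=\chi(f(w,\sigma))$ if $w$ is
$\eta$-dense, and $T_\sigma(w)=*$ otherwise.

The map $\sigma\mapsto T_\sigma$ is a finite colouring of $L^N$. By Lemma
\ref{lem:param} there are $\tau\in L^N$ and $T:A^N\to Q$ such that for every
$\sigma\in E_0^N$ there is $\hat\sigma\in L^N$ with
\begin{equation}\label{eq:hat}
d(\hat\sigma,\sigma\tau)\le\eta,\qquad T_{\hat\sigma}=T .
\end{equation}
In particular we can fix $\tau'\in L^N$ with $T_{\tau'}=T$. By the choice of $N$
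there is a surjection $r:[N]\to[m]$ such that $T(v\circ r)$ depends only on
$\red(v)$. The word $\bar b\circ r$ is $\theta$-dense, so Proposition
\ref{prop:realize} gives $k\in\Gamma$ with
\[
d(k,\varphi_{\bar b\circ r,\tau})\le8\theta .
\]
We check that $k$ is as required.

Let $g\in S$. Define $\sigma\in E_0^N$ by $\sigma_i=\sigma_{g,\bar b_{r(i)}}$. By
\eqref{eq:reparam},
\[
g\circ\varphi_{\bar b\circ r,\tau}=\varphi_{g\bar b\circ r,\,\sigma\tau}.
\]
Put $g_1=f(g\bar b\circ r,\hat\sigma)$. The choice of $\theta$, together with
\eqref{eq:phi}, \eqref{eq:hat} and \eqref{eq:f}, gives
\[
d(gk,g_1)\le\eta+\eta+8\eta\le\eps,\qquad\chi(g_1)=T(g\bar b\circ r).
\]
For $h\in S$ define $h_1$ in the same way.

By \eqref{eq:close} we have $d(\ch{gb},\ch{hb})\le d(gc,hc)+2\eta$. Lemma
\ref{lem:slide} provides $u,u'\in A^m$ with
\[
\red(u)=\red(g\bar b),\qquad\red(u')=\red(h\bar b),\qquad d(u,u')\le d(gc,hc)+2\eta .
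\]
These words have the same letters as $gb$ and $hb$ respectively, so they are
$\eta$-dense. Put $g_2=f(u\circ r,\tau')$ and $h_2=f(u'\circ r,\tau')$. Then
\[
\chi(g_2)=T(u\circ r)=T(g\bar b\circ r)=\chi(g_1),
\]
and likewise $\chi(h_2)=\chi(h_1)$. Finally, \eqref{eq:phi} and \eqref{eq:f} give
\[
d(g_2,h_2)\le d(u,u')+16\eta\le d(gc,hc)+\eps .\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $Y$ be a $\Gamma$-space. For a continuous pseudometric $\rho$ on $Y$ put
\[
\omega_\rho(t)=\sup\{\rho(gy,y):y\in Y,\ g\in\Gamma,\ d(g,\id)\le t\}.
\]
By compactness of $Y$ we have $\omega_\rho(t)\to0$ as $t\to0$. Since $d$ is right
invariant, $\rho(gy,hy)\le\omega_\rho(d(g,h))$ for all $g,h\in\Gamma$ and
$y\in Y$. We claim that some $y\in Y$ satisfies
\begin{equation}\label{eq:modulus}
\rho(gy,hy)\le\omega_\rho\bigl(d(gc,hc)+\delta\bigr)+\delta
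\end{equation}
for all $\rho$, all $g,h\in\Gamma$ and all $\delta>0$.

Each instance of \eqref{eq:modulus} is a closed condition on $y$, so it is enough
to satisfy finitely many of them. Let $S$ be the set of group elements occurring
in these instances. Choose $\eps>0$ and a finite partition of $Y$ such that, for
each of the finitely many pairs $(\rho,\delta)$, we have $\eps\le\delta$ and
$\omega_\rho(\eps)\le\delta/4$, and all cells have $\rho$-diameter at most
$\delta/4$. Fix $y_0\in Y$, and let $\chi(g)$ be the cell containing $gy_0$. Take
$k$ from Proposition \ref{prop:colour}, and put $y=ky_0$. For $g,h\in S$ consider
the sequence of points
\[
gy,\quad g_1y_0,\quad g_2y_0,\quad h_2y_0,\quad h_1y_0,\quad hy .
\]
The middle step has $\rho$-length at most $\omega_\rho(d(gc,hc)+\delta)$, and
each of the other four has $\rho$-length at most $\delta/4$. This proves the
claim.

By \eqref{eq:modulus} the assignment $gc\mapsto gy$ is well defined and uniformly
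continuous on $\Gamma c$. It extends to a continuous map
$\overline{\Gamma c}\to Y$, which is equivariant by continuity.
\end{proof}

\begin{proof}[Proof of the main theorem]
The metrizable $\Gamma$-space $\Omega=\Phi(F)\times W(F)$ is minimal and proximal
by Theorem \ref{thm:minimal}. By Lemma \ref{lem:embed} it is therefore isomorphic
to an orbit closure in $\Phi(\A)$. By Theorem \ref{thm:universal} it is
universal.
\end{proof}

\begin{cor}
Let $\Gamma$ be $\Homeo(F)$ or $G^+$.
\begin{enumerate}
\item Every minimal $\Gamma$-space is metrizable and proximal.
\item The $\Gamma$-space $\Phi(F)$ is minimal but not universal.
\item The chains given by Whitney maps are dense in $W(F)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Both properties pass from $M(\Gamma)$ to its factors.

(2) The space $\Phi(F)$ is a factor of $\Omega$, so it is minimal. If it were
universal, the projection $\Omega\to\Phi(F)$ would give an endomorphism of
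$M(\Gamma)$, and would thus be injective. However, $W(F)$ has more than one
point. Indeed, two disjoint arcs generate incomparable hereditary families, and
each of these lies in a maximal chain.

(3) These chains form an invariant subset of the minimal space $W(F)$. It is
non-empty, because length is a Whitney map.
\end{proof}

\end{document}
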